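\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Ss}{\mathbb S}
\newcommand{\om}{\omega}
\newcommand{\tl}{\trianglelefteq}
\newcommand{\sq}{\sqsubseteq}
\DeclareMathOperator{\lv}{lev}

\title{Trees of structures with infinite branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize when Montalb\'an's tree-of-structures theorem holds for branches with infinitely many $1$'s. As an application, we show that every tree with two back-and-forth levels to spare can be extended so that the theorem holds on all branches, and that one spare level is not enough.
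\end{abstract}

\maketitle

\section{Introduction}

The pair-of-structures theorem of Ash and Knight \cite{AK90} is the standard way of turning a hyperarithmetic question into a computable structure. If $\A_0\geq_\eta\A_1$ and the pair is $\eta$-friendly, then from a $\Sigma^0_\eta$ question one can compute a copy of $\A_1$ or of $\A_0$, according to the answer. Montalb\'an \cite[Theorem 5.3]{Mon14} used his method of true stages to handle one question for each $\xi<\eta$ at the same time. The answers form a branch in $2^\eta$, which we identify with its set $\sigma\subseteq\eta$ of $1$'s, and ``$\xi\in\sigma$'' is $\Sigma^0_{\xi+1}$. Each branch under consideration carries a structure $\A_\sigma$. Let us say that such a family has \emph{margin $m$} if
\[
\A_\sigma\geq_{\xi+m}\A_\tau\quad\text{whenever $\xi=\min(\sigma\triangle\tau)$ belongs to $\tau$.}
\]
An \emph{$\eta$-tree of structures} is a family of margin $1$. Montalb\'an proved that, for a computable $\eta$-friendly $\eta$-tree, a copy of $\A_\sigma$ can be computed uniformly from the questions, provided that $\sigma$ is finite. In this paper we determine what happens without that proviso.

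The proviso cannot simply be deleted. Even for $\eta=\om$, and even if all the structures are $\equiv_\om$-equivalent, the conclusion can fail (Theorem \ref{thm:nomargin}). We prove three results in its place.

First, we give a necessary and sufficient condition for the uniform conclusion, valid for every $\eta$ and every set of branches (Theorem \ref{thm:meta}). It asks for c.e.\ pre-orderings with two extension properties, and it mentions neither jumps nor true stages.

Second, for branches of order type at most $\om$, which for $\eta=\om$ means all branches, we give a criterion that uses only the ordinary back-and-forth relations (Theorem \ref{thm:game}). The conclusion holds relative to some oracle if and only if the second player wins a certain infinite game. If the tree is friendly and her strategy is computable, no oracle is needed. When there are only finite branches she wins by making arbitrary legal moves, and this is Montalb\'an's theorem.

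Third, we find the exact margin at which infinite branches can always be added. Every computable $\eta$-friendly tree of margin $3$ on the finite branches extends to a tree on all of $2^\eta$ that satisfies the conclusion (Theorem \ref{thm:complete}). Margin $3$ also suffices for structures prescribed in advance on a countable list of branches (Corollary \ref{cor:list}). With margin $2$, it may be impossible to put any structure on even one given infinite branch (Theorem \ref{thm:two}).

These results have two limitations. For branches of order type above $\om$, our criterion uses auxiliary pre-orderings, and we have no game for it. Also, the structure that Theorem \ref{thm:complete} puts on a branch depends only on the first $\om$ elements of the branch.

Our constructions rest on the true stages of \cite{Mon14} (see also \cite{DGHT}), and the sufficiency half of Theorem \ref{thm:meta} adapts the proofs of Theorems 3.2 and 5.3 there. Requirements at several levels were treated earlier in the limit version of Ash's metatheorem (see \cite{AK00}), and in \cite{AK94,Kni95}. Our game is modeled on Montalb\'an's game metatheorem \cite{MonGame}, from which we take the idea of an opponent who extends our tuples. Soskov \cite{Sos13} codes infinitely many levels of information, and Andrews, Gonzalez and Zhu \cite{AGZ} strengthen the coding power of pairs, but both do so in structures designed for the purpose, whereas here the tree is given. Our converses use Vaught transforms \cite{Vau74} in the manner of the pullback theorem of \cite{KMV07}. They extend the known converse for pairs \cite[Theorem 2.2]{HM14}.

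\section{Graded systems}\label{se:systems}

It costs nothing to allow several questions at each level, so we work in that generality. All proofs of necessity are postponed to Section \ref{se:converses}.

\subsection{Conventions}

Fix a notation for a computable ordinal $\eta\geq1$. Structures are countable and nonempty, in a computable relational vocabulary. An \emph{enumeration} of $\A$ is a map from $\om$ onto $\A$. A \emph{presentation} of $\A$ is its atomic diagram pulled back along an enumeration; as in \cite{Mon14}, equality becomes a congruence.

For a tuple $\bar a$, let $D(\bar a)$ be the finite set of literals recording the truth values, on $\bar a$, of those of the first $|\bar a|$ atomic formulas whose variables have index below $|\bar a|$. Suppose $|\bar a|\leq|\bar b|$. We write $(\A,\bar a)\leq_0(\B,\bar b)$ if $D(\bar a)\subseteq D(\bar b)$. For $\xi\geq1$ we write $(\A,\bar a)\leq_\xi(\B,\bar b)$ if every infinitary $\Pi_\xi$ formula true of $\bar a$ is true of $\bar b\restriction|\bar a|$. A computable family is \emph{$\eta$-friendly} if these relations are uniformly c.e.\ for $\xi<\eta$. We use the following standard facts \cite[Chapter 15]{AK00}.

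\begin{itemize}
\item[(F1)] If $(\A,\bar a)\leq_\xi(\B,\bar b)$ and $\gamma<\xi$, then $(\B,\bar b)\leq_\gamma(\A,\bar c)$ for some $\bar c\supseteq\bar a$ of length $|\bar b|$. In particular, if $|\bar a|=|\bar b|$ then $(\B,\bar b)\leq_\gamma(\A,\bar a)$.
\item[(F2)] $\A\geq_{\xi+1}\B$ if and only if for every $\bar a$ there is $\bar b$ with $(\A,\bar a)\leq_\xi(\B,\bar b)$.
\item[(F3)] Between disjoint sums of structures in named sorts, $\leq_\xi$ (for $\xi\geq1$) holds if and only if corresponding entries lie in the same sort and $\leq_\xi$ holds in each sort.
\end{itemize}

\subsection{Graded sets}

Let $I\subseteq\om$ be a nonempty computable set with a computable function $\lv\colon I\to\eta$. For $S\subseteq I$, we write $S[{<}\xi]$ and $S[{\leq}\xi]$ for the sets of members of $S$ of level $<\xi$ and $\leq\xi$. Trees are the case where $I=\eta$ and $\lv(\xi)=\xi$.

\begin{definition}
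An \emph{$x$-code} for $S\subseteq I$ is an index for a definition of ``$i\in S$'' that is $\Sigma^0_{\lv(i)+1}(x)$ uniformly in $i$. Let $\Ss$ be a collection of subsets of $I$. A family $(\A_S)_{S\in\Ss}$ is \emph{uniformly copyable} if there is a Turing functional $\Phi$ such that $\Phi^x(e)$ is a presentation of $\A_S$ whenever $e$ is an $x$-code for some $S\in\Ss$. It is uniformly copyable \emph{relative to $z$} if this holds with $\Phi^{x\oplus z}(e)$ instead.
\end{definition}

Taking $x=\emptyset$ gives the conclusion of \cite[Theorem 5.3]{Mon14}. The tree condition is always necessary:

\begin{lemma}\label{le:tree}
Let $(\A_S)_{S\in\Ss}$ be uniformly copyable relative to some oracle. If $S,T\in\Ss$, $S[{<}\xi]=T[{<}\xi]$ and $S[{\leq}\xi]\subseteq T$, then $\A_S\geq_{\xi+1}\A_T$.
\end{lemma}

The next lemma contains all that we need about true stages.

\begin{lemma}\label{le:stages}
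From $x$ and an $x$-code for $S$, we can uniformly compute finite sets $S_s\subseteq I$ and pre-orderings $(\tl_\xi)_{\xi\leq\eta}$ of $\om$ with the following properties.
\begin{itemize}
\item[(T1)] The relation $\tl_0$ is the usual ordering, the relations decrease with $\xi$, and $\tl_\lambda=\bigcap_{\xi<\lambda}\tl_\xi$ for limit $\lambda$. Also $S_0=\emptyset$, and $0\tl_\eta s$ for all $s$.
\item[($\clubsuit$)] If $r<s<t$, $r\tl_{\xi+1}t$ and $s\tl_\xi t$, then $r\tl_{\xi+1}s$.
\item[(T2)] If $s\tl_\xi t$, then $S_s[{\leq}\xi]\subseteq S_t$.
\item[(T3)] There is an infinite chain $t_0\tl_\eta t_1\tl_\eta\cdots$ with $\bigcup_kS_{t_k}=S$.
\end{itemize}
\end{lemma}

\begin{proof}
Montalb\'an \cite[Section 2.1 and Lemma 7.8]{Mon14} constructs computable relations satisfying ($\clubsuit$) and the first sentence of (T1), together with computable strings $\nabla^{\xi+1}_s$. If $s\tl_\xi t$ then $\nabla^{\xi+1}_s\subseteq\nabla^{\xi+1}_t$, and along some infinite $\tl_\xi$-chain these strings converge to a $\Delta^0_{\xi+1}$-complete function $\nabla^{\xi+1}$. The construction relativizes uniformly to $x$. From the code we obtain a c.e.\ operator $W$ such that $i\in S$ if and only if $i\in W^{\nabla^{\lv(i)+1}}$. Let $S_s$ consist of those $i<s$ in $I$ that $W$ enumerates within $s$ steps from $\nabla^{\lv(i)+1}_s$. Then (T2) holds.

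The union of two infinite $\tl_\xi$-chains is again a chain. This follows by induction on $\xi$, using ($\clubsuit$) at successors and continuity at limits. Hence, along an infinite $\tl_\eta$-chain, the strings $\nabla^{\xi+1}_t$ increase to $\nabla^{\xi+1}$ for every $\xi$. This gives (T3). Finally, insert a new first stage, with the empty set attached, that is $\tl_\eta$-below all the others.
\end{proof}

\subsection{The system}

A state of a construction will record a finite set of positive answers, a finite piece of a diagram, and a number measuring progress.

\begin{definition}
A \emph{graded system} consists of a c.e.\ set $P$ of \emph{states} and uniformly c.e.\ pre-orderings $(\leq_\xi)_{\xi\leq\eta}$ of $P$, decreasing with $\xi$. To each $p\in P$ it computably assigns a finite set $u_p\subseteq I$, a finite set of literals $D_p$, and a number $n_p$. We require:
\begin{itemize}
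\item[(G0)] Some state has $u_p=\emptyset$, and $p\leq_0q$ implies $D_p\subseteq D_q$.
\item[(G1)] For every $p$, every $n$ and every finite $v\supseteq u_p$, there is $q\geq_\eta p$ with $u_q=v$ and $n_q\geq n$.
\item[(G2)] If $p\leq_{\xi+1}q$, there is $r$ with $p\leq_\eta r$, $q\leq_\xi r$ and $u_r\subseteq u_p\cup u_q[{\leq}\xi]$.
\end{itemize}
An \emph{$S$-run} is a sequence $p_0\leq_\eta p_1\leq_\eta\cdots$ in which the sets $u_{p_k}$ increase to $S$ and $n_{p_k}\to\infty$. The system \emph{presents} $(\A_S)_{S\in\Ss}$ if, for each $S\in\Ss$ and each $S$-run, $\bigcup_kD_{p_k}$ is a presentation of $\A_S$.
\end{definition}

Axiom (G2) lets us return from $q$ to $p$, giving up the new answers above level $\xi$ and keeping the others. In \cite{Mon14}, a new answer at a low level cancels all the work done at higher levels, and the branch has to be finite for the cancellations to stop. Here nothing is cancelled, and no finiteness is needed.

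\subsection{The metatheorem}

\begin{theorem}\label{thm:meta}
Let $\Ss$ be any collection of subsets of $I$. A family $(\A_S)_{S\in\Ss}$ is uniformly copyable if and only if some graded system presents it.
\end{theorem}

\begin{proof}[Proof of sufficiency]
Given an $x$-code for $S\in\Ss$, apply Lemma \ref{le:stages}. We choose states $p_s$ with $u_{p_s}=S_s$ and $n_{p_s}\geq s$, so that
\[
r\tl_\xi s\ \Longrightarrow\ p_r\leq_\xi p_s.
\]
This suffices. Indeed, the sets $D_{p_s}$ increase, and by (T2) and (T3) the states $p_{t_k}$ form an $S$-run. So $\bigcup_sD_{p_s}$ is a presentation of $\A_S$, and it is uniformly computable from $x$.

Axiom (G0) provides $p_0$. Let $s>0$ and put $s_0=s-1$. Given $s_j$, let $\xi_j$ be the largest $\xi$ with $s_j\tl_\xi s$; it exists by continuity and can be found by search. If $\xi_j<\eta$, let $s_{j+1}$ be the largest $r<s$ with $r\tl_{\xi_j+1}s$. Since $0\tl_\eta s$, we obtain $s_0>\dots>s_k$ and $\xi_0<\dots<\xi_k=\eta$. By ($\clubsuit$), $s_{j+1}\tl_{\xi_j+1}s_j$.

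Suppose $r<s$ and $r\tl_\xi s$, and let $j$ be least with $\xi\leq\xi_j$. Then $r\leq s_j$ and $s_j\tl_\xi s$, so $r\tl_\xi s_j$ by ($\clubsuit$) and continuity. It is therefore enough to arrange that $p_{s_j}\leq_{\xi_j}p_s$ for all $j\leq k$. This is a c.e.\ condition on $p_s$, so we only have to show that it can be met.

We find states $q_j\geq_\eta p_{s_j}$ with $u_{q_j}[{\leq}\xi_j]\subseteq S_s$. By (T2) we may take $q_0=p_{s_0}$. Given $q_j$ with $j<k$, we have $p_{s_{j+1}}\leq_{\xi_j+1}q_j$. So (G2) yields $q_{j+1}\geq_\eta p_{s_{j+1}}$ with
\[
q_j\leq_{\xi_j}q_{j+1}\qquad\text{and}\qquad u_{q_{j+1}}\subseteq S_{s_{j+1}}\cup u_{q_j}[{\leq}\xi_j].
\]
By (T2), $u_{q_{j+1}}[{\leq}\xi_{j+1}]\subseteq S_s$. At the end $u_{q_k}\subseteq S_s$, and (G1) gives $p_s\geq_\eta q_k$ with $u_{p_s}=S_s$ and $n_{p_s}\geq s$. For each $j$, every link of the chain $p_{s_j},q_j,\dots,q_k,p_s$ holds at level $\xi_j$.
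\end{proof}

Here is a first consequence, in which $\A_S$ may depend on all of $S$.

\begin{corollary}
Let $(\A_u)$, for finite $u\subseteq I$, be a computable $\eta$-friendly family in which $\A_u$ is a substructure of $\A_v$ whenever $u\subseteq v$. Suppose that
\begin{itemize}
\item[(a)] $(\A_u,\bar a)\leq_{\lv(i)}(\A_{u\cup\{i\}},\bar a)$ for all $u$, $i$ and $\bar a$;
\item[(b)] if $u[{<}\xi]=v[{<}\xi]$ and $\lv(i)<\xi<\eta$, then $(\A_u,\bar a)\leq_\xi(\A_v,\bar b)$ implies $(\A_{u\cup\{i\}},\bar a)\leq_\xi(\A_{v\cup\{i\}},\bar b)$.
\end{itemize}
Then the unions $\A_S=\bigcup_{u\subseteq S}\A_u$, for all $S\subseteq I$, form a uniformly copyable family.
\end{corollary}

\begin{proof}
A state is a triple $(u,\bar a,n)$, where $\bar a$ is a tuple from $\A_u$ of length at least $n$ containing every number below $n$ that lies in $\A_u$. Its diagram is $D(\bar a)$. Let $p=(u,\bar a,n)$ and $q=(v,\bar b,m)$. Put $p\leq_\eta q$ if $u\subseteq v$ and $\bar a\subseteq\bar b$. For $\xi<\eta$, put $p\leq_\xi q$ if
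\[
u[{<}\xi]\subseteq v\qquad\text{and}\qquad(\A_{u\cup v[<\xi]},\bar a)\leq_\xi(\A_v,\bar b).
\]
These relations decrease with $\xi$ by (a), and are transitive by (b). Axioms (G0) and (G1) are clear. For (G2), take $r=q$ if $\xi+1=\eta$. Otherwise let $w=u\cup v[{\leq}\xi]$. By (F1) there is $\bar c\supseteq\bar a$ with $(\A_v,\bar b)\leq_\xi(\A_w,\bar c)$, and we take $r=(w,\bar c,0)$. The tuples of an $S$-run converge to an enumeration of $\A_S$.
\end{proof}

\section{The branch game}\label{se:game}

For $S\subseteq I$, let $S^\circ$ be the set of $i\in S$ such that $S[{<}\lv(i)]$ is finite. If $S$ is infinite, then so is $S^\circ$. Call $S$ \emph{sequential} if $S=S^\circ$. Equivalently, $S$ can be listed in order type at most $\om$ with nondecreasing levels. In a tree, $\sigma^\circ$ consists of the first $\om$ elements of $\sigma$.

\begin{definition}
Suppose that $\Ss$ contains all finite subsets of $I$. The \emph{branch game} for $(\A_S)_{S\in\Ss}$ starts with $u_0=\emptyset$ and the empty tuple $\bar a_0$. Round $k$ goes as follows.
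\begin{itemize}
\item Spoiler plays a tuple $\bar b_k\supseteq\bar a_k$ from $\A_{u_k}$, and some $i_k\in I\smallsetminus u_k$ whose level is at least that of every member of $u_k$. We set $u_{k+1}=u_k\cup\{i_k\}$.
\item Duplicator plays a tuple $\bar a_{k+1}$, longer than $\bar b_k$, such that
\[
(\A_{u_k},\bar b_k)\leq_{\lv(i_k)}(\A_{u_{k+1}},\bar a_{k+1}).
\]
\end{itemize}
A player who cannot move loses. An infinite play \emph{lists} the set $S=\bigcup_ku_k$, and its \emph{limit} is $\bigcup_kD(\bar a_k)$. Duplicator wins it if $S\notin\Ss$ or if the limit is a presentation of $\A_S$.
\end{definition}

Note that no move is ever taken back, so a strategy does not have to deal with wrong guesses.

\begin{theorem}\label{thm:game}
Let $\Ss$ be a collection of sequential sets that contains all finite subsets of $I$.
\begin{enumerate}
\item Suppose that the structures $\A_u$, for finite $u$, form a computable $\eta$-friendly family, and that Duplicator has a computable winning strategy. Then $(\A_S)_{S\in\Ss}$ is uniformly copyable. So is the larger family that assigns $\A_{S^\circ}$ to every $S$ with $S^\circ\in\Ss$.
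\item With no effectiveness assumptions, $(\A_S)_{S\in\Ss}$ is uniformly copyable relative to some oracle if and only if Duplicator has a winning strategy.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1) and of sufficiency in (2)]
The second assertion is the relativization of (1) to an oracle that computes the strategy, the structures $\A_u$ and their back-and-forth relations. To prove (1) we build a graded system.

A state is a triple $p=(\pi_p,\bar b_p,n_p)$. Here $\pi_p$ is a play of finitely many complete rounds in which Duplicator follows her strategy, and $u_p$ is the set that it lists. The tuple $\bar b_p$ lies in $\A_{u_p}$ and extends the last tuple of $\pi_p$. It has length at least $n_p$ and contains the first $n_p$ elements of a fixed computable enumeration of $\A_{u_p}$. Let $D_p=D(\bar b_p)$.

Write $\pi[{\leq}\xi]$ for the initial part of $\pi$ consisting of the rounds of level at most $\xi$. For $\xi<\eta$, let $p\sq_\xi q$ mean that
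\[
u_p[{<}\xi]=u_q[{<}\xi],\qquad\pi_p[{\leq}\xi]\subseteq\pi_q,\qquad(\A_{u_p},\bar b_p)\leq_\xi(\A_{u_q},\bar b_q).
\]
Let $p\sq_\eta q$ mean that $\pi_p=\pi_q$ and $\bar b_p\subseteq\bar b_q$. These are uniformly c.e.\ pre-orderings, decreasing with $\xi$.

\smallskip
\emph{Claim.} If $\xi<\eta$, $v$ is finite, $u_p[{<}\xi]=v[{<}\xi]$ and $u_p[{\leq}\xi]\subseteq v$, then there is $q$ with $p\sq_\xi q$, $u_q=v$ and $n_q$ as large as we like.

\smallskip
Let $w=u_p[{\leq}\xi]$, and let $\bar a$ be the last tuple of $\pi_p[{\leq}\xi]$. The remaining rounds of $\pi_p$ have level above $\xi$, so $(\A_w,\bar a)\leq_{\xi+1}(\A_{u_p},\bar b_p)$. By (F1) there is $\bar c\supseteq\bar a$ with $(\A_{u_p},\bar b_p)\leq_\xi(\A_w,\bar c)$. If $v=w$, take the play $\pi_p[{\leq}\xi]$ and a long extension of $\bar c$. Otherwise continue that play, letting Spoiler begin with the tuple $\bar c$ and list $v\smallsetminus w$ in order of level, and then extend the last tuple. All the new rounds have level at least $\xi$. This proves the claim.

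Let $d(p,q)$ be the least level of a member of $u_p\triangle u_q$, or $\eta$ if $u_p=u_q$. Define
\[
p\leq_\xi q\iff u_p[{\leq}\xi]\subseteq u_q\ \text{ and }\ p\sq_{\min(\xi,d(p,q))}q.
\]
These relations are uniformly c.e.\ and decrease with $\xi$. They are transitive because, when $u_p[{\leq}\xi]\subseteq u_q[{\leq}\xi]\subseteq u_r$, we have $\min(\xi,d(p,r))=\min(\xi,d(p,q),d(q,r))$. Axiom (G0) is clear. For (G1), extend $\bar b_p$ if $v=u_p$, and otherwise apply the claim at the least level occurring in $v\smallsetminus u_p$.

For (G2), let $p\leq_{\xi+1}q$ and $d=d(p,q)$. Suppose first that $d>\xi$, so that $p\sq_{\xi+1}q$. If $\xi+1=\eta$, take $r=q$. Otherwise (F1) gives $\bar c\supseteq\bar b_p$ with $(\A_{u_q},\bar b_q)\leq_\xi(\A_{u_p},\bar c)$. Since $\pi_q[{\leq}\xi]=\pi_p[{\leq}\xi]$, the state $r=(\pi_p,\bar c,0)$ works. Suppose next that $d\leq\xi$. The set $v=u_p\cup u_q[{\leq}\xi]$ satisfies $v[{\leq}\xi]=u_q[{\leq}\xi]$. So the claim gives $r$ with $u_r=v$ and $q\sq_\xi r$, whence $q\leq_\xi r$. Moreover $u_p\subseteq u_r$, $d(p,r)=d$ and $p\sq_dq\sq_dr$, whence $p\leq_\eta r$.

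Now consider an $S$-run $(p_k)$ with $S^\circ\in\Ss$. If $S$ is finite, then eventually $u_{p_k}=S$ and $p_k\sq_\eta p_{k+1}$, so the tuples converge to an enumeration of $\A_S$.

Suppose that $S$ is infinite, and let $i\in S^\circ$ have level $\xi$. For large $k$ we have $i\in u_{p_k}$ and $u_{p_k}[{<}\xi]=S[{<}\xi]$. Then $p_k\sq_\xi p_l$ for all $l\geq k$, so $\pi_{p_k}[{\leq}\xi]$ is an initial part of every later play. It lists $i$, and it lists only members of $S^\circ$. The union of these initial parts is an infinite play that follows the strategy and lists $S^\circ$. Its limit is a presentation of $\A_{S^\circ}$ contained in the consistent set $\bigcup_kD_{p_k}$, and hence equal to it. Now apply Theorem \ref{thm:meta}.
\end{proof}

By (F2), Duplicator always has a legal move if
\begin{equation}\label{eq:legal}
\A_u\geq_{\lv(i)+1}\A_{u\cup\{i\}}\quad\text{whenever }u=u[{\leq}\lv(i)].
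\end{equation}
In a friendly family she can search for one. If $\Ss$ consists of the finite sets, this already wins, and we recover \cite[Theorem 5.3]{Mon14}. A change of questions extends this case to countably many arbitrary branches. The back-and-forth hypothesis below follows from margin $3$.

\begin{corollary}\label{cor:list}
Let $\rho_0,\rho_1,\dots$ be distinct, uniformly computable subsets of $\eta$ such that $\Delta(m,n)=\min(\rho_m\triangle\rho_n)$ is computable. Let $(\A_{\rho_m})_m$ be a computable $(\eta+1)$-friendly family with $\A_{\rho_m}\equiv_{\Delta(m,n)+2}\A_{\rho_n}$ for $m\neq n$. Then this family is uniformly copyable.
\end{corollary}

\begin{proof}
For $m>0$ let $\delta(m)=\max_{n<m}\Delta(m,n)$, and call the least $n$ attaining this maximum the parent of $m$. Thus $m$ is the least index whose branch agrees with $\rho_m$ on $[0,\delta(m)]$, and its parent is the least index whose branch agrees with $\rho_m$ below $\delta(m)$. It follows that $\delta$ strictly increases from parents to children, and that siblings have different values of $\delta$.

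Let $I=\om\smallsetminus\{0\}$ and $\lv(m)=\delta(m)+1<\eta+1$. Let $S_n$ be the set of $m\in I$ such that $\rho_m$ and $\rho_n$ agree on $[0,\delta(m)]$. Given an $x$-code for $\rho_n$, this condition is uniformly $\Sigma^0_{\delta(m)+2}(x)$, so we obtain an $x$-code for $S_n$. The set $S_n$ consists of the nonzero nodes on the path from $0$ to $n$. Indeed, these nodes belong to it. Conversely, if $m\in S_n$ and $m\neq n$, then $m<n$ and $\delta(m)<\Delta(m,n)\leq\delta(n)$. So $m\in S_{n'}$ for the parent $n'$ of $n$, and we use induction.

For finite $u\subseteq I$, start at $0$ and, for as long as possible, move to the child in $u$ with the least value of $\delta$. Let $m(u)$ be the node reached, and let $\B_u=\A_{\rho_{m(u)}}$. Then $m(S_n)=n$. If $u=u[{\leq}\lv(i)]$, then either $m(u\cup\{i\})=m(u)$, or $m(u\cup\{i\})=i$ is a child of $m(u)$. Hence $(\B_u)$ satisfies \eqref{eq:legal}, and Theorem \ref{thm:game} applies with $\eta+1$ in place of $\eta$.
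\end{proof}

\section{An application}\label{se:app}

We return to $I=\eta$ and show how to supply structures for the infinite branches of a given tree. For $G=\emptyset$ the next theorem is Montalb\'an's, and for $G=\eta$ it covers every branch.

\begin{theorem}\label{thm:complete}
Let $(\A_\tau)$, for finite $\tau\subseteq\eta$, be a computable $\eta$-friendly $\eta$-tree. Let $G\subseteq\eta$ be a computable set such that
\[
\A_\tau\geq_{\xi+3}\A_{\tau\cup\{\xi\}}\quad\text{for all }\xi\in G\text{ and all finite }\tau\subseteq\xi.
\]
Then the tree extends to a uniformly copyable $\eta$-tree $(\A_\sigma)$ indexed by all $\sigma\subseteq\eta$ with $\sigma\smallsetminus G$ finite.
\end{theorem}

It is easy to define $\A_\sigma$ as the limit of a fixed sequence of tuples. The difficulty is that Spoiler's tuples have to be steered into that sequence while he keeps extending them, and before we know which branch he will choose. We shall arrange that, for each tuple, only finitely many of his future choices matter. We then prepare for all of these at once, working backwards in the lexicographic order.

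\begin{proof}
We may assume that $\eta$ is infinite and, by removing at most two points from $G$, that $\xi+2<\eta$ for all $\xi\in G$. Call the finite subsets of $\eta$ \emph{nodes}. If $\tau\subseteq\xi$, then $\tau\cup\{\xi\}$ is a \emph{child} of $\tau$, and it is a \emph{good} child if $\xi\in G$. Let $K_\rho$ consist of $\rho$ and the nodes reached from it by passing to good children. List the nodes computably as $\tau_0,\tau_1,\dots$, with parents before children.

\smallskip
\emph{Enumerations and guides.}
By recursion on $n$ we compute numbers $0<N_0<N_1<\cdots$ and enumerations $g_{\tau_n}$ of $\A_{\tau_n}$. For a tuple of numbers $\bar m$, write $(\tau,\bar m)$ for $(\A_\tau,g_\tau(\bar m))$. Whenever $\tau_n=\tau\cup\{\xi\}$ is a good child of $\tau$, we ensure that
\begin{equation}\label{eq:keep}
(\tau,\bar m)\leq_{\xi+2}(\tau_n,\bar m)\quad\text{for all $\bar m$ with entries below $N_n$.}
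\end{equation}
Once $N_n$ is chosen, the hypothesis, (F2) and friendliness let us find suitable values for $g_{\tau_n}\restriction N_n$. We then continue $g_{\tau_n}$ to an enumeration. For other nodes, any computable enumeration will do.

To choose $N_n$ we need a definition. Let $\rho=\tau_j$ with $0<j<n$, and let $\bar m$ be a tuple of numbers. An \emph{$n$-guide} for $(\rho,\bar m)$ is a map $d\colon K_\rho\cap\{\tau_0,\dots,\tau_{n-1}\}\to\om^{|\bar m|}$ such that:
\begin{itemize}
\item[(a)] every value of $d$ agrees with $\bar m$ at each position where the entry of $\bar m$ is below $N_j$;
\item[(b)] $(\rho,\bar m)\leq_{\max\rho}(\rho,d(\rho))$;
\item[(c)] $(\tau',d(\tau'))\leq_{\xi+1}(\tau,d(\tau))$ whenever $\tau$ and its child $\tau'=\tau\cup\{\xi\}$ are in the domain.
\end{itemize}
We claim that an $n$-guide exists, given \eqref{eq:keep} for the indices below $n$.

Let $\bar e=(0,\dots,N_j-1)$ and $\beta=\max\rho$. Suppose that $\tau,\tau'$ are in the domain and that $\delta=\min(\tau\triangle\tau')$ belongs to $\tau'$. Then $\delta>\beta$. Applying \eqref{eq:keep} along the paths from $\mu=\tau\cap\delta$ gives $(\mu,\bar e)\leq_{\delta+2}(\tau',\bar e)$ and $(\mu,\bar e)\leq_{\delta+3}(\tau,\bar e)$. Reversing the latter by (F1), we get
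\begin{equation}\label{eq:lex}
(\tau,\bar e)\leq_{\delta+2}(\tau',\bar e).
\end{equation}
List the domain in lexicographic order as $\rho=\mu_0,\mu_1,\dots,\mu_r$, so that $\delta_t=\min(\mu_t\triangle\mu_{t+1})$ belongs to $\mu_{t+1}$. If $r=0$, take $d(\rho)=\bar m$. Otherwise \eqref{eq:lex} and (F1) give $(\mu_r,\bar e)\leq_{\beta+2}(\rho,\bar e)$. By (F1) again we can choose $d(\mu_r)$ with
\[
(\rho,\bar e\,\bar m)\leq_{\beta+1}(\mu_r,\bar e\,d(\mu_r)).
\]
For $t=r-1,\dots,0$, use \eqref{eq:lex} and (F1) to choose $d(\mu_t)$ with
\[
(\mu_{t+1},\bar e\,d(\mu_{t+1}))\leq_{\delta_t+1}(\mu_t,\bar e\,d(\mu_t)).
\]
Composing all these relations gives (b). Between a node $\tau$ and its child $\tau\cup\{\xi\}$ every $\delta_t$ is at least $\xi$, which gives (c). All these relations preserve equalities. So if an entry of $\bar m$ is below $N_j$, it names the same element of $\A_\tau$ as the corresponding entry of $d(\tau)$, and we may substitute it for that entry. This gives (a) and proves the claim.

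Being an $n$-guide is a c.e.\ property. For each $(\rho,\bar m)$, let $n(\rho,\bar m)$ be the least number greater than both the index of $\rho$ and the code of $\bar m$. At step $n$ we find an $n$-guide for each of the finitely many pairs with $n(\rho,\bar m)=n$. We choose $N_n$ greater than all entries of these guides and all earlier $N_j$. This completes the recursion.

Extend the guide $d$ found for $(\rho,\bar m)$ to all of $K_\rho$, by giving each node of index at least $n(\rho,\bar m)$ the value of its parent. Conditions (a) and (b) persist, and so does (c), by \eqref{eq:keep} and (F1). We say that $d$ has \emph{settled} at $\tau_l\in K_\rho$ if $l\geq n(\rho,\bar m)$. In that case the entries of $d(\tau_l)$ are below $N_l$.

\smallskip
\emph{The new structures.}
Let $\sigma$ have order type $\om$, with $\sigma\smallsetminus G$ finite, and let $\sigma_k$ consist of its first $k$ elements. By \eqref{eq:keep}, the atomic type of $(\sigma_k,\bar m)$ is eventually constant for each $\bar m$. These eventual types form a presentation, and we let $\A_\sigma$ be the structure it presents. For longer $\sigma$, let $\A_\sigma=\A_{\sigma^\circ}$. By Theorem \ref{thm:game}(1) and Lemma \ref{le:tree}, it remains to give Duplicator a computable winning strategy, where $\Ss$ consists of the sequential $\sigma$ with $\sigma\smallsetminus G$ finite.

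\smallskip
\emph{The strategy.}
After each round, Duplicator holds a guide $d$ whose domain contains the current node $\tau$, and her last tuple begins with $g_\tau(d(\tau))$. Suppose that in round $k$ Spoiler plays $\bar b$ and $\xi$, and let $\rho=\tau\cup\{\xi\}$. She searches for $\bar a$ with $(\A_\tau,\bar b)\leq_\xi(\A_\rho,\bar a)$, which exists by the tree condition. If $k>0$ and $\xi\in G$, she also requires that $\bar a$ begin with $g_\rho(d(\rho))$; this is possible by (c) and (F1). She then appends $g_\rho(0),\dots,g_\rho(k)$ to $\bar a$.

If $k>0$, $\xi\in G$ and $d$ has not settled at $\rho$, she plays $\bar a$ and keeps $d$. Otherwise she writes $\bar a=g_\rho(\bar m)$, where $\bar m$ ends with $0,\dots,k$ and, if $k>0$ and $\xi\in G$, begins with $d(\rho)$. She adopts the guide $d'$ for $(\rho,\bar m)$ and plays $g_\rho(d'(\rho))$. This is legal by (b).

Consider an infinite play listing some $\sigma\in\Ss$. From some round on, Spoiler plays only members of $G$. After that, each guide eventually settles and is replaced. Suppose that $d$ is replaced by $d'$ in such a round $k$, at the node $\rho=\tau_j$. The entries of $d(\rho)$ are below $N_j$, and so are $0,\dots,k$, because $j>k$. By (a), every value of $d'$ begins with $d(\rho)$ and contains $0,\dots,k$. Hence the last values of the successive guides increase to a surjection $c\colon\om\to\om$. For each $l$, Duplicator's tuple at $\sigma_k$ begins with $g_{\sigma_k}(c\restriction l)$ for all large $k$. The limit of the play is therefore our presentation of $\A_\sigma$ pulled back along $c$, and she wins.
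\end{proof}

\section{Two counterexamples}\label{se:examples}

In this section and the next we use Ash's analysis of the back-and-forth relations on ordinals (see \cite[Chapters 7 and 15]{AK00}).

\begin{itemize}
\item[(O1)] Let $\mu,\nu>0$, and let $\bar a$ be a tuple lying in both $\om^\alpha\cdot\mu$ and $\om^\alpha\cdot\nu$. Then $(\om^\alpha\cdot\mu,\bar a)\leq_{2\alpha}(\om^\alpha\cdot\nu,\bar a)$. If $\mu=\om$, the same holds with $\leq_{2\alpha+1}$.
\item[(O2)] In any ordinal, the multiples of $\om^\alpha$, including $0$, are defined by a computable $\Pi_{2\alpha}$ formula, uniformly in $\alpha$.
\item[(O3)] The ordinals below a given computable ordinal, presented through Cantor normal forms, form an $\eta$-friendly family.
\end{itemize}

For $f\colon\om\to\{1,2,\dots,\om\}$, let $\B_f$ be the disjoint sum whose $j$-th sort is the ordering $\om^j\cdot f(j)$. For a countable nonempty set $F$ of such functions, let $\M(F)$ be an equivalence relation whose classes carry the structures $\B_f$ for $f\in F$, each one infinitely often. Let $\chi_{j,k}(w)$ say that the $j$-th sort of the class of $w$ has at least $k$ multiples of $\om^j$. This is a computable $\Sigma_{2j+1}$ formula, and in a class carrying $\B_f$ it says that $f(j)\geq k$.

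Removing finitely many classes does not change the isomorphism type of $\M(F)$. So (F3) gives the following for $\gamma\geq1$ and tuples of equal length.

\begin{itemize}
\item[$(*)$] $(\M(F),\bar a)\leq_\gamma(\M(F'),\bar b)$ if and only if $\M(F)\leq_\gamma\M(F')$, the two tuples split into classes in the same way, and $\leq_\gamma$ holds between corresponding classes with their subtuples.
\end{itemize}

Write $F\to_\gamma F'$ if for each $f\in F$ and each $\bar a$ in $\B_f$ there is $f'\in F'$ with $(\B_f,\bar a)\leq_\gamma(\B_{f'},\bar a)$, for the same tuple $\bar a$. For finite $\gamma$, $(*)$ and (F2) give the first of the following assertions, and the second follows by induction.

\begin{itemize}
\item[$(**)$] If $F\to_\gamma F'$ and $\M(F)\leq_\gamma\M(F')$, then $\M(F)\geq_{\gamma+1}\M(F')$. If $F\to_\gamma F'$ and $F'\to_\gamma F$, then $\M(F)\equiv_{\gamma+1}\M(F')$.
\end{itemize}

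Call a family $(\A_\sigma)_{\sigma\subseteq\om}$ \emph{effective} if $\A_\sigma$ is uniformly computable in $\sigma$, and the relations $(\A_\sigma,\bar a)\leq_\gamma(\A_\tau,\bar b)$, for $\gamma<\om$, are uniformly c.e.\ in $\sigma\oplus\tau$. The restriction of such a family to the finite branches is computable and $\om$-friendly.

\begin{theorem}\label{thm:two}
There is an effective family $(\A_\sigma)_{\sigma\subseteq\om}$ of margin $2$ with the following property. Keep the structures on the finite branches, and put any structure $\A$ on the branch $\om$. The resulting family is not uniformly copyable relative to any oracle.
\end{theorem}

\begin{proof}
Let $F_\sigma$ be the set of all $f$ such that $f(j)=\om$ exactly when $2j\notin\sigma$, and $f(j)\in\{1,\om\}$ for all but finitely many $j$. Let $\A_\sigma=\M(F_\sigma)$. This depends only on the even members of $\sigma$.

Suppose that $2j$ is the least even member of $\sigma\triangle\tau$, and that $2j\in\tau$. Then $F_\sigma\to_{2j+1}F_\tau$ and $F_\tau\to_{2j}F_\sigma$. To see this, keep $f$ unchanged below $j$, make its other finite values large enough to accommodate the tuple, and apply (O1) in each sort. By $(**)$,
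\[
\A_\sigma\equiv_{2j+1}\A_\tau\qquad\text{and}\qquad\A_\sigma\geq_{2j+2}\A_\tau.
\]
This gives margin $2$: use the second relation for branches whose first difference is even, and the first relation for those whose first difference is odd.

Neither relation can be improved, because the $\Sigma_{2j+2}$ sentence $\exists w\,\neg\chi_{j,2}(w)$ holds in $\A_\tau$ and fails in $\A_\sigma$. So the relations $\leq_\gamma$ between the structures are decidable from the branches. To compare two classes at level $\gamma$, we only need to inspect the sorts met by the tuples and the sorts $j$ with $2j<\gamma$. By $(*)$ and (O3), the family is effective.

Now suppose that $\Phi$ copies the family in the statement relative to $z$. Let $a_0,a_1,\dots$ enumerate $\A$. By Lemma \ref{le:tree}, $\A\equiv_n\A_{\{0,\dots,n-1\}}$ for all $n$, so $\A\models\forall w\bigvee_k\neg\chi_{j,k}(w)$ for every $j$. Choose $k_j$ with $\A\models\neg\chi_{j,k_j}(a_j)$, and let $x$ compute both $z$ and the sequence $(k_j)$. By the recursion theorem there is an $x$-code $e$ for a set $\sigma$ such that
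\[
\xi\in\sigma\iff\Phi^{x\oplus z}(e)\models\chi_{j,k_j}(0)\text{ for all $j$ with }2j\leq\xi.
\]
Here satisfaction is expressed by the usual $\Sigma^0_{2j+1}(x)$ statement, which is correct whenever the output is a presentation.

In any case $\sigma$ is an initial segment of $\om$, so $\Cc=\Phi^{x\oplus z}(e)$ presents the structure on the branch $\sigma$. If $\sigma$ were finite, its least non-member would be an even number $2j$ with $\Cc\models\neg\chi_{j,k_j}(0)$. This is impossible, since $f(j)=\om$ for all $f\in F_\sigma$. Hence $\sigma=\om$. Then $\Cc$ presents $\A$, and $0$ satisfies every $\chi_{j,k_j}$. So $0$ names none of the $a_j$, a contradiction.
\end{proof}

When structures are prescribed on all branches, no margin is enough.

\begin{theorem}\label{thm:nomargin}
There are an effective family $(\A_\sigma)_{\sigma\subseteq\om}$ of pairwise $\equiv_\om$-equivalent structures and a branch $\sigma$ with a $\emptyset$-code such that $\A_\sigma$ has no computable presentation.
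\end{theorem}

\begin{proof}
Let $F_\sigma$ be the set of $f\colon\om\to\{1,2\}$ such that, for all but finitely many $j$, we have $f(j)=2$ if and only if $2j+1\in\sigma$. Let $\A_\sigma=\M(F_\sigma)$. Any finite part of a member of $F_\sigma$ extends to a member of $F_\tau$. So (O1) gives $F_\sigma\to_\gamma F_\tau$ for all $\sigma$, $\tau$ and finite $\gamma$. By $(**)$ the structures are $\equiv_\om$-equivalent, and the family is effective as before.

Let $\sigma$ consist of the numbers $2j+1$ such that the $j$-th program, on input $j$, does not output a true $\Sigma^0_{2j+1}$ sentence. This condition is uniformly $\Pi^0_{2j+1}$, so $\sigma$ has a $\emptyset$-code. Suppose that $\A_\sigma$ had a computable presentation $\Cc$. For all but finitely many $j$, the $\Sigma^0_{2j+1}$ sentence ``$\Cc\models\chi_{j,2}(0)$'' would hold exactly when $2j+1\in\sigma$. Correcting the exceptions gives a program that contradicts the definition of $\sigma$ at its own index.
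\end{proof}

\section{The converses}\label{se:converses}

We prove the three remaining assertions by running the given functional on one fixed family of inputs.

\subsection{Test structures}

For $i\in I$, define orderings $\Uu_i^0\subseteq\Uu_i^1$ by
\[
(\Uu_i^0,\Uu_i^1)=\begin{cases}(\om^\alpha,\ \om^\alpha\cdot2)&\text{if }\lv(i)=2\alpha,\\ (\om^\alpha\cdot\om,\ \om^\alpha\cdot(\om+1))&\text{if }\lv(i)=2\alpha+1.\end{cases}
\]
By (O1), for every tuple $\bar a$ from $\Uu_i^0$,
\begin{equation}\label{eq:U}
(\Uu_i^0,\bar a)\leq_{\lv(i)}(\Uu_i^1,\bar a).
\end{equation}
By (O2), a computable $\Sigma_{\lv(i)+1}$ sentence holds in $\Uu^1_i$ and fails in $\Uu^0_i$. In the first case it says that there are two multiples of $\om^\alpha$, and in the second that there is a greatest one.

Let $\Uu_S$ be the disjoint sum of the $\Uu_i^{S(i)}$, where $S(i)$ is the characteristic function of $S$. We regard all the $\Uu_S$ as substructures of the computable structure $\Uu_I$, whose elements are numbers. For an enumeration $g$ of $\Uu_S$, let $x_g$ be the associated presentation. The sentences above give a single index $e_0$ that is an $x_g$-code for $S$, for all $S$ and $g$.

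\begin{proof}[Proof of necessity in Theorem \ref{thm:meta}]
Let $\Phi$ copy the family. A state is a triple $p=(u,\bar a,n)$, where $\bar a$ is a tuple from $\Uu_u$ of length at least $n$ containing every element of $\Uu_u$ below $n$. Let $D_p$ be the set of literals that $\Phi$ outputs on input $e_0$ within $|\bar a|$ steps, using only the oracle information in $D(\bar a)$.

Write $\bar a^i$ for the subtuple of $\bar a$ in sort $i$. Let $(u,\bar a,n)\leq_\xi(v,\bar b,m)$ mean that $|\bar a|\leq|\bar b|$, that corresponding entries lie in the same sort, and that for each $i\in I$:
\begin{itemize}
\item if $\lv(i)<\xi$, then $u(i)\leq v(i)$ and $\bar a^i\subseteq\bar b^i$;
\item if $\lv(i)\geq\xi$, then $(\Uu_i^{u(i)},\bar a^i)\leq_\xi(\Uu_i^{v(i)},\bar b^i)$.
\end{itemize}
For these linear orderings we read $\leq_0$ as preservation of the whole atomic type; (F1) remains true. Only finitely many sorts need checking, so the relations are uniformly c.e.\ by (O3). They are pre-orderings, and they decrease with $\xi$ by \eqref{eq:U}. The relation $\leq_\eta$ says just that $u\subseteq v$ and $\bar a\subseteq\bar b$. Axioms (G0) and (G1) are clear.

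For (G2), suppose $(u,\bar a,n)\leq_{\xi+1}(v,\bar b,m)$, and let $w=u\cup v[{\leq}\xi]$. If $\lv(i)\leq\xi$, then $w(i)=v(i)$, and we let $\bar c^i=\bar b^i$. If $\lv(i)>\xi$, then $w(i)=u(i)$, and (F1) gives $\bar c^i\supseteq\bar a^i$ of length $|\bar b^i|$ with $(\Uu_i^{v(i)},\bar b^i)\leq_\xi(\Uu_i^{w(i)},\bar c^i)$. Interleave the $\bar c^i$ into a tuple $\bar c$ following the pattern of sorts in $\bar b$. Then $r=(w,\bar c,0)$ is as required.

The tuples of an $S$-run converge to an enumeration $g$ of $\Uu_S$. For $S\in\Ss$, the union of the $D_p$ along the run is $\Phi^{x_g}(e_0)$, which is a presentation of $\A_S$.
\end{proof}

\subsection{Generic enumerations}

Suppose now that $\Phi$ copies $(\A_S)_{S\in\Ss}$ relative to $z$. For $S\in\Ss$ and an enumeration $g$ of $\Uu_S$, let $\Cc_g=\Phi^{x_g\oplus z}(e_0)$. This is a presentation of $\A_S$. The enumerations form a dense $G_\delta$ subset of $(\Uu_S)^\om$.

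Let $\psi$ be a $\Pi_\xi$ formula with $\xi\geq1$, and let $\bar c$ be a tuple of numbers. Then ``$\Cc_g\models\psi(\bar c)$'' is a boldface $\Pi^0_\xi$ property of $x_g$. By Vaught's theorem \cite{Vau74}, the statement that such a property holds for comeager many $g\supseteq\bar p$ is expressed by a $\Pi_\xi$ formula about $\bar p$, the same one in every structure. Therefore, for $S,T\in\Ss$:

\begin{itemize}
\item[(V)] If $(\Uu_S,\bar p)\leq_\xi(\Uu_T,\bar q)$ and $\Cc_g\models\psi(\bar c)$ for comeager many enumerations $g\supseteq\bar p$ of $\Uu_S$, then the same holds for comeager many enumerations $g\supseteq\bar q$ of $\Uu_T$.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{le:tree}]
By \eqref{eq:U} and (F2), $\Uu_i^0\geq_{\lv(i)+1}\Uu_i^1$, and so also $\Uu_i^0\equiv_{\lv(i)}\Uu_i^1$. Hence $\Uu_T\leq_{\xi+1}\Uu_S$ by (F3). By (V) for the empty tuples, every $\Pi_{\xi+1}$ sentence true in $\A_T$ is true in $\A_S$.
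\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:game}(2)]
Let $u$ be finite. Say that a tuple $\bar p$ from $\Uu_u$ \emph{ties} the numbers $\bar c$ to the tuple $\bar a$ from $\A_u$ if $(\Cc_g,\bar c)$ presents $(\A_u,\bar a)$ for comeager many $g\supseteq\bar p$. For fixed $\bar c$ and $\bar a$, the set of such $g$ is analytic, so it has the Baire property.

Duplicator privately keeps tuples $\bar p_k$ from $\Uu_{u_k}$ and $\bar c_k$ from $\om$ such that $\bar p_k$ ties $\bar c_k$ to $\bar a_k$. She starts with the empty tuples.

Suppose that Spoiler plays $\bar b_k$ and $i_k$. For comeager many $g\supseteq\bar p_k$ there is $\bar c\supseteq\bar c_k$ such that $(\Cc_g,\bar c)$ presents $(\A_{u_k},\bar b_k)$. By the Baire category theorem, some $\bar p\supseteq\bar p_k$ ties some $\bar c\supseteq\bar c_k$ to $\bar b_k$. By lengthening $\bar p$, we may assume that $\Phi$ already outputs, from $D(\bar p)$ and $z$, all the literals saying that $\bar c$ satisfies $D(\bar b_k)$.

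Let $\bar c_{k+1}$ be $\bar c$ followed by $k$. Extend $\bar p$ in $\Uu_{u_{k+1}}$ so that it has length above $k$ and contains all elements of $\Uu_{u_{k+1}}$ below $k$. By category again, a further extension $\bar p_{k+1}$ ties $\bar c_{k+1}$ to some $\bar a_{k+1}$ from $\A_{u_{k+1}}$. Duplicator plays $\bar a_{k+1}$.

If $\lv(i_k)=0$, the move is legal because the literals of $D(\bar b_k)$ have already been output. If $\lv(i_k)\geq1$, then $(\Uu_{u_k},\bar p)\leq_{\lv(i_k)}(\Uu_{u_{k+1}},\bar p_{k+1})$ by \eqref{eq:U} and (F3), and the move is legal by (V).

Finally, suppose that the play is infinite and lists some $S\in\Ss$. Then $g=\bigcup_k\bar p_k$ is an enumeration of $\Uu_S$, so $\Cc_g$ is a presentation of $\A_S$. The limit of the play is $\Cc_g$ pulled back along the surjection $\bigcup_k\bar c_k$. It is thus a presentation of $\A_S$, and Duplicator wins.
\end{proof}

\end{document}
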